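\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exa}[prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathbf M}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bs}{\backslash}

\begin{document}

\title[Globally hyperbolic flat spacetimes: a short proof]
{A short proof of the classification of globally hyperbolic flat spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barbot proved that, up to finite coverings and linear twisted products, a flat
spacetime with a complete Cauchy hypersurface embeds in an absolutely maximal
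spacetime belonging to one of four explicit families. We give a short proof, in
every dimension. The restrictions on the holonomy all come from one inequality:
on a complete spacelike hypersurface of Minkowski space, chords are at least as
long as intrinsic distances. We also show that, when the fundamental group is not
finitely generated, an orbifold base has to be allowed in the fourth family.
\end{abstract}

\maketitle

\section{Introduction}

Bieberbach's theory describes complete flat riemannian manifolds up to finite
coverings. In \cite{Ba}, T.~Barbot found its analogue for flat spacetimes which are
\emph{Cauchy-complete}, that is, globally hyperbolic with a Cauchy hypersurface
whose induced metric is complete. Such a spacetime is \emph{absolutely maximal} if
all its isometric embeddings into Cauchy-complete flat spacetimes of the same
dimension are onto.

The classification involves four kinds of quotients of convex domains of the
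Minkowski space $\M^n$, defined in \S\ref{s:elem} and \S\ref{s:nonelem}. For a
\emph{translation spacetime} the domain is $\M^n$. For a \emph{Misner spacetime} it
is the future or the past of a spacelike subspace of codimension two. For a
\emph{unipotent spacetime} it is bounded by one or two parallel lightlike
hyperplanes. In these three cases the group is abelian. For a
\emph{Cauchy-hyperbolic spacetime}, the group is an affine deformation of a
nonelementary discrete subgroup of $SO_0(1,n-1)$.

Given a quotient $\Delta\bs\Omega$ and an isometric action of $\Delta$ on a flat
riemannian manifold $F$, the diagonal quotient $\Delta\bs(\Omega\times F)$ is called
a \emph{twisted product} of $\Delta\bs\Omega$ by $F$. It is \emph{linear} if $F$ is
a euclidean vector space and the action on $F$ is linear. By a \emph{model} we mean
a translation spacetime, a Misner spacetime, a unipotent spacetime, or a twisted
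product of a Cauchy-hyperbolic spacetime by a flat torus (possibly a point). An
isometric embedding is \emph{tame} if it is bijective on fundamental groups.

\begin{thm}[Barbot {\cite[Theorem 1.1]{Ba}}]\label{main}
Let $M$ be a Cauchy-complete flat spacetime. There are a model $N$ and a linear
twisted product $B$ over $N$ such that a finite covering of $M$ embeds tamely in
$B$. Both $N$ and $B$ are Cauchy-complete and absolutely maximal.
\end{thm}

One point of the statement needs care. The formal definition of a Cauchy-hyperbolic
spacetime \cite[Definition 4.18]{Ba}, which we follow, does not exclude torsion,
whereas the introduction of \cite{Ba} does. The spacetimes $N$ and $B$ are always
manifolds. We show that the Cauchy-hyperbolic base of $N$ can also be taken to be a
manifold when $\pi_1(M)$ is finitely generated, and that this is false in general
(Example~\ref{torsion}).

The proof in \cite{Ba} classifies the isometries of $\M^n$ up to conjugacy,
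computes the achronal domain of each of them, and studies the intersection of these
domains over the holonomy group $\Gamma$. We need none of this. We use instead the
fact that, for \emph{any two} points $p,q$ of the developed Cauchy hypersurface,
\[
|\gamma p-q|^2\ \text{ is nonnegative, and tends to $+\infty$ as
$\gamma\to\infty$ in $\Gamma$.}
\]
Applied to a loxodromic or unipotent element, this gives at once the maximal domain
and the reason for its maximality. It also reduces the two delicate steps on groups
fixing a lightlike direction to a variance identity (Lemma~\ref{bzero}) and a
packing argument (Lemma~\ref{focal}). The three-case extension problem of
\cite[Proposition 9.5]{Ba} is solved by a single formula (Lemma~\ref{ext}).
Zariski closures, maximal unipotent subspaces of nilpotent groups and the dynamics
on the Penrose boundary play no role. Apart from basic facts on causality and
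hyperbolic geometry, we use only the three classical theorems stated in
\S\ref{s:classical}.

Let us say what is borrowed. The models and the division into cases are those of
\cite{Ba}, which is the only proof in this generality known to us. Closed Cauchy
hypersurfaces were treated by Mess \cite{Me} in dimension $2+1$, and by Andersson
\cite{An} and Bonsante \cite{Bo} when they are of hyperbolic type; see \cite{BB}
for complete Cauchy surfaces in dimension $2+1$, and \cite{Ba2} for a survey.
Proposition~\ref{cosmo} is due to Bonsante and Barbot, and Proposition~\ref{dev}
goes back to Mess; we include condensed versions of their proofs.
Lemma~\ref{ausl} is the usual rescaling proof of Auslander's theorem (see
\cite{CD}). The comparison of chords with intrinsic distances is known (compare
\cite[\S3]{BSS}). The expansion \eqref{e:unip} appears in
\cite[Proposition 9.3]{Ba}, and in an example of Gichev and Morozov \cite{GM}, who
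study closely related groups. Lemma~\ref{ext} is a finite-dimensional form of the
extension theorems of Friedrichs and Krein \cite{Kr}, and the formula we use is the
Friedrichs extension of a nonnegative linear relation \cite{CS}.

\section{Preliminaries}

\subsection{Minkowski space}\label{s:mink}
Let $n\ge2$. We write $\la\cdot,\cdot\ra$ for the scalar product of $\M^n$, of
signature $(-,+,\dots,+)$, and $|w|^2=\la w,w\ra$. The group $\Isom(\M^n)$ consists
of the affine maps $\gamma$ whose linear part $L(\gamma)$ lies in $SO_0(1,n-1)$. A
subspace is \emph{timelike} if its direction contains a timelike vector.
\emph{Null coordinates} are affine coordinates
$(x,y,z)\in\R\times\R\times\R^{n-2}$ in which the metric is $2\,dx\,dy+|dz|^2$.

An isometry $\gamma$ is \emph{loxodromic} if $L(\gamma)$ has an eigenvalue
$\lambda>1$. In suitable null coordinates it then reads
\begin{equation}\label{e:lox}
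\gamma(x,y,z)=(\lambda x,\lambda^{-1}y,gz),
\end{equation}
where $g$ is a euclidean isometry. Its only invariant lightlike hyperplanes are
$\{x=0\}$ and $\{y=0\}$. The sets $\{x>0>y\}$ and $\{x<0<y\}$ are the
\emph{quadrants} of $\gamma$. The future quadrant is the intersection of the futures
of the two hyperplanes, and the past quadrant is the intersection of their pasts.

If $L(\gamma)$ fixes a timelike vector, then $\gamma$ preserves a euclidean metric
on $\M^n$. Hence $\gamma^kp=p+k\tau(\gamma)+O(1)$ for $k\in\Z$, where the vector
$\tau(\gamma)$, the \emph{drift} of $\gamma$, does not depend on $p$.

If $L(\gamma)$ preserves the direction of $\partial_x$, then $\gamma$ acts on the
coordinates $(y,z)$ by
\begin{equation}\label{e:par}
(y,z)\mapsto(\kappa y+b,\ Rz+u+yv),\qquad \kappa>0,\quad R\in O(n-2).
\end{equation}
We have $L(\gamma)\partial_x=\kappa^{-1}\partial_x$, and $\gamma$ is loxodromic if
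and only if $\kappa\neq1$. The \emph{slope} of a vector with $dy\neq0$ is
$\zeta=dz/dy\in\R^{n-2}$. Slopes parametrize the lightlike directions other than
that of $\partial_x$, and $L(\gamma)$ acts on them by the similarity
\[
\sigma_\gamma(\zeta)=\kappa^{-1}(R\zeta+v).
\]

A subgroup of $SO_0(1,n-1)$, discrete or not, is \emph{elementary} if it has a
finite orbit in $\overline{\HH}{}^{n-1}$. A nonelementary subgroup contains two
loxodromic elements without common fixed point, hence a free group of rank two
(\cite[\S8.2]{Gr}, \cite[\S3.1]{CCMT}).

\subsection{Spacetimes and invariant domains}
Spacetimes are connected, oriented and time-oriented. A \emph{Cauchy hypersurface}
is a spacelike hypersurface which meets every inextendible causal curve exactly
once. As in \cite[\S4.2]{Ba}, hypersurfaces need only be $C^1$. Recall that a
spacetime with a Cauchy hypersurface $S$ is homeomorphic to $S\times\R$.

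\begin{defi}
Let $\Gamma$ be a subgroup of $\Isom(\M^n)$. A \emph{$\Gamma$-domain} is a simply
connected invariant open set $\Omega\subset\M^n$ on which $\Gamma$ acts freely and
properly discontinuously, and which has a $\Gamma$-invariant complete Cauchy
hypersurface. It is \emph{maximal} if it lies in no larger $\Gamma$-domain.
\end{defi}

The condition on the hypersurface says that $\Gamma\bs\Omega$ is Cauchy-complete. A
$\Gamma$-domain is a $\Gamma'$-domain for every subgroup $\Gamma'$, and an inclusion
of $\Gamma$-domains induces a tame embedding of the quotients.

\section{The elementary models}\label{s:elem}

\subsection{Translation spacetimes}
A translation spacetime is the quotient of $\M^n$ by a lattice $\Gamma$ of
translations of a spacelike linear subspace. Since $\Gamma$ preserves a spacelike
hyperplane, $\M^n$ is a $\Gamma$-domain.

\subsection{Misner spacetimes}
A Misner spacetime is the quotient of $\{x>0>y\}$ or $\{x<0<y\}$ by a discrete
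group of maps $(x,y,z)\mapsto(e^sx,e^{-s}y,z+u)$. For those which we shall meet,
Cauchy-completeness will follow from Proposition~\ref{cosmo}.

\subsection{Unipotent spacetimes}\label{s:unip}
Put $m=n-2$. Let $\mathcal A$ be the space of affine maps $a:\R\to\R^m$, and write
$\dot a$ for the derivative of $a$. The wronskian
\[
\omega(a_1,a_2)=\la a_1(y),\dot a_2\ra-\la a_2(y),\dot a_1\ra
\]
does not depend on $y$, and is a symplectic form on $\mathcal A$. The isometries
with $\kappa=1$, $b=0$ and $R=1$ in \eqref{e:par} are the maps
\[
h_{a,c}(x,y,z)=\bigl(x+c-\la\dot a,z+\tfrac12a(y)\ra,\ y,\ z+a(y)\bigr),
\qquad a\in\mathcal A,\ c\in\R .
\]
They form a Heisenberg group:
\begin{equation}\label{e:heis}
h_{a_1,c_1}h_{a_2,c_2}=h_{a_1+a_2,\ c_1+c_2+\omega(a_1,a_2)/2}.
\end{equation}

Let $T\neq0$ be a symmetric endomorphism of $\R^m$. For $t\in\R^m$ put
$a_t(y)=(1+yT)t$. The $h_{a_t,0}$ form a group $G_T\cong\R^m$. Let $J$ be a
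connected component of $\{y:\det(1+yT)\neq0\}$. A unipotent spacetime is the
quotient of $\{y\in J\}$ by a discrete subgroup $\Gamma$ of $G_T$. Diagonalizing
$T$ gives the formulas of \cite[\S3.3]{Ba}, where the hypersurface below also
appears.

\begin{lem}\label{slab}
For such $J$ and $\Gamma$, the set $\{y\in J\}$ is a $\Gamma$-domain.
\end{lem}

\begin{proof}
Parametrize it by $(\xi,y,t)\mapsto h_{a_t,0}(\xi,y,0)$. Then $\Gamma$ acts by
translations in $t$, and the metric is $2\,d\xi\,dy+|(1+yT)dt|^2$. Choose a smooth
$f:J\to\R$ with $f'\geq1$ such that $\int\sqrt{f'}$ diverges at both ends of $J$.
In particular $f$ is a diffeomorphism. Put $\phi=f(y)-\xi$. The invariant
hypersurface $\{\phi=0\}$ carries the metric $2f'dy^2+|(1+yT)dt|^2$. This metric is
complete, because $y$ stays in a compact part of $J$ along a path of finite length.

Along a causal curve we have $|(1+yT)\dot t|^2\le-2\dot\xi\dot y$. Hence $\dot\phi$
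does not vanish, and it dominates $|\dot\xi|$, $|f'\dot y|$ and $|(1+yT)\dot t|$ in
absolute value. So if $\phi$ is bounded at one end of the curve, the curve has an
endpoint there, in $\{y\in J\}$. Therefore $\{\phi=0\}$ is a Cauchy hypersurface.
\end{proof}

The next lemma recognizes these spacetimes. Call an open interval $J$
\emph{positive} for a linear subspace $W\subset\mathcal A$ if
\[
\la a(y),a(y')\ra\geq0\qquad\text{for all } a\in W\text{ and } y,y'\in J.
\]

\begin{lem}\label{ext}
Let $W\subset\mathcal A$ be an $\omega$-isotropic subspace containing a nonconstant
map. Let $J\ni0$ be maximal among the intervals which are positive for $W$. Then
there is a symmetric $T\neq0$ such that $W\subset\{a_t:t\in\R^m\}$ and $J$ is a
component of $\{\det(1+yT)\ne0\}$.
\end{lem}

\begin{proof}
For nonconstant $a$ we have $\la a(y),a(-y)\ra\to-\infty$, so $J$ has a finite
endpoint $\alpha$. Put $F=\{a(\alpha):a\in W\}$ and
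\[
\widehat W=\{\hat a: \hat a(y)=a(y)+(y-\alpha)w,\ a\in W,\ w\in F^\perp\}.
\]
Computing $\omega$ at $y=\alpha$ shows that $\widehat W$ is isotropic. Evaluation at
$\alpha$ maps $\widehat W$ onto $F$ and kills a copy of $F^\perp$, so
$\dim\widehat W\geq m$.

For $y\in J$ we have $\la\hat a(\alpha),\hat a(y)\ra=\la a(\alpha),a(y)\ra\geq0$.
If $y'$ lies between $\alpha$ and $y$, then $\hat a(y')$ is a convex combination of
$\hat a(\alpha)$ and $\hat a(y)$. So $J$ is positive for $\widehat W$. In particular
a nonzero $\hat a$ cannot vanish at a point $y\in J$, since the vectors
$\hat a(y\pm\epsilon)$ would be nonzero and opposite. Thus evaluation at any
$y\in J$ is an isomorphism $\widehat W\to\R^m$.

Taking $y=0$, we get $\widehat W=\{a_t:t\in\R^m\}$ for some endomorphism $T\neq0$,
and $1+yT$ is invertible for $y\in J$. Isotropy says that $T$ is symmetric. On the
component of $\{\det(1+yT)\ne0\}$ containing $J$, the operators $1+yT$ are positive
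definite and commute. This component is therefore positive for $W$, and equals $J$.
\end{proof}

\section{The nonelementary models: Cauchy-hyperbolic spacetimes}\label{s:nonelem}

\subsection{Regular convex domains}
For a group $\Gamma$ containing loxodromic elements, let $\Omega^+(\Gamma)$ be the
interior of the intersection of the future quadrants of all these elements. Define
$\Omega^-(\Gamma)$ in the same way with past quadrants.

\begin{prop}[\cite{Bo}, {\cite[\S4]{Ba}}]\label{cosmo}
If $\Gamma$ is discrete and torsion-free, and $\Omega=\Omega^\pm(\Gamma)$ is
nonempty, then $\Omega$ is a $\Gamma$-domain.
\end{prop}

\begin{proof}
Say $\Omega=\Omega^+(\Gamma)$, and let $C$ be the closed future cone. The set
$\Omega$ is convex and lies in the future of a spacelike hyperplane. It contains
$\Omega+C$ and $\overline\Omega+\operatorname{int}C$. The sets
$\overline\Omega\cap(p-C)$ are compact, and stay bounded when $p$ does. For
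$p\in\Omega$, let the \emph{cosmological time} $\theta(p)>0$ be the maximum of
$\sqrt{-|p-r|^2}$ for $r\in\overline\Omega\cap(p-C)$. It tends to $0$ at each point
of $\partial\Omega$, since otherwise that point would lie in
$\overline\Omega+\operatorname{int}C$.

\emph{Regularity.} Write $p=r+\theta(p)\nu$, where $r$ realizes the maximum and
$\nu\in\HH^{n-1}$. Moving $r$ along segments of $\overline\Omega$ gives
\begin{equation}\label{e:supp}
\la q-r,\nu\ra\leq0\qquad\text{for all }q\in\overline\Omega .
\end{equation}
For $p'=r'+\theta(p')\nu'$ near $p$, this and $\la\nu,\nu'\ra\le-1$ yield
\[
\sqrt{-|p'-r|^2}\ \leq\ \theta(p')\ \leq\ -\la p'-r',\nu\ra\ \leq\ -\la p'-r,\nu\ra .
\]
The outer terms agree to first order at $p$. So $\theta$ is differentiable, with
$d_p\theta=-\la\nu,\cdot\ra$. Hence $\nu$ and $r$ are determined by $p$, and by
compactness they depend continuously on $p$. Thus $\Sigma=\{\theta=1\}$ is an
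invariant spacelike $C^1$ hypersurface, closed in $\M^n$, and $\theta$ increases
strictly along future causal curves.

\emph{$\Sigma$ is a Cauchy hypersurface.} Take an inextendible causal curve of
$\Omega$ through $p$. Its past part is bounded, so it converges to a point of
$\partial\Omega$, and $\theta\to0$. Its future part stays in the closed set
$p+C\subset\Omega$, so it goes to infinity. There $\theta\to\infty$, because
$\theta(p+w)^2\geq-|p+w-r|^2\geq-2\theta(p)\la\nu,w\ra$ for $w\in C$.

\emph{$\Sigma$ is complete.} For $p,p'\in\Sigma$, \eqref{e:supp} gives
$\la r-r',\nu\ra\geq0\geq\la r-r',\nu'\ra$. So $r-r'$ is orthogonal to a timelike
vector of the segment $[\nu,\nu']$, whence $|r-r'|^2\geq0$. Therefore
\[
|p-p'|^2=|r-r'|^2+2\la r-r',\nu-\nu'\ra+|\nu-\nu'|^2
\geq|\nu-\nu'|^2\geq d_{\HH}(\nu,\nu')^2 .
\]
Along a path of finite length in $\Sigma$, the normal $\nu$ thus stays in a compact
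set. The path then has finite euclidean length, and converges in $\Sigma$.

\emph{The action.} If $p$ and $\gamma p$ lie in a given compact subset of $\Omega$,
the relation $L(\gamma)\nu(p)=\nu(\gamma p)$ bounds $L(\gamma)$, hence $\gamma$. So
the discrete group $\Gamma$ acts properly. Being torsion-free, it acts freely.
\end{proof}

\begin{rem}
To get a smooth complete Cauchy hypersurface, replace $\theta$ on $\Gamma\bs\Omega$
by a smooth function close to it in the Whitney $C^1$ topology.
\end{rem}

\subsection{Cauchy-hyperbolic spacetimes}
\begin{defi}\label{CH}
Let $\Delta\subset\Isom(\M^n)$ be a group which $L$ maps injectively onto a
nonelementary discrete group. If $\Omega^\pm(\Delta)$ is nonempty, the quotient
$\Delta\bs\Omega^\pm(\Delta)$ is a \emph{Cauchy-hyperbolic spacetime}. It is a
manifold if $\Delta$ is torsion-free, and an orbifold in general.
\end{defi}

This agrees with \cite[Definition 4.18]{Ba}, which uses the closure of the set of
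repelling lightlike hyperplanes of loxodromic elements. Indeed, the two invariant
hyperplanes of $\gamma$ are the repelling ones of $\gamma$ and $\gamma^{-1}$.
Moreover, a point is interior to the intersection of the futures of a family of
lightlike hyperplanes if and only if it lies in the future of every member of the
closure of the family. Both conditions say that its height above the members of the
family has a positive lower bound.

\section{Discrete groups and twisted products}

\subsection{Three classical theorems}\label{s:classical}
\begin{itemize}
\item \emph{Bieberbach} \cite[Theorem 5.4.6]{Rat}. A discrete group of euclidean
isometries preserves an affine subspace $A$ on which a subgroup of finite index acts
faithfully, as a lattice of translations of the direction of $A$.
\item \emph{Zassenhaus} \cite[Theorem 8.16]{Rag}. Every Lie group has a
neighborhood $\mathcal Z$ of the identity such that, for every discrete subgroup
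$\Gamma$, the set $\Gamma\cap\mathcal Z$ lies in a connected nilpotent Lie subgroup.
\item \emph{Selberg} \cite[Chapter 7]{Rat}. A finitely generated subgroup of
$GL(n,\R)$ has a torsion-free subgroup of finite index.
\end{itemize}
The last one serves only for the complement on finitely generated groups.

\subsection{Nondiscrete linear parts}
\begin{lem}\label{ausl}
Let $\Gamma\subset\Isom(\M^n)$ be discrete, with $L(\Gamma)$ nonelementary. Then
$L(\Gamma)$ preserves a timelike linear subspace $V$ such that the image of
$\Gamma$ in $O(V)$ is discrete.
\end{lem}

\begin{proof}
Let $H$ be the closure of $L(\Gamma)$, and $H^0$ its identity component. Take a
Zassenhaus neighborhood in $\R^n\rtimes SO_0(1,n-1)$ which is the product of a ball
and an open set $\mathcal O$. Conjugation by a homothety moves into it any finite
set of elements of $\Gamma$ with linear parts in $\mathcal O$. So
$L(\Gamma)\cap\mathcal O$ generates a nilpotent group, of class at most
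$\dim\Isom(\M^n)$. The closure of this group contains $H^0$.

Thus $H^0$ is nilpotent, hence elementary. Being connected, it fixes a point of
$\overline{\HH}{}^{n-1}$. Its fixed set is $L(\Gamma)$-invariant, hence infinite. A
group fixing three ideal points fixes the center of their triangle, so $H^0$ fixes a
point of $\HH^{n-1}$. The space $V$ of $H^0$-fixed vectors is therefore timelike,
and it is $H$-invariant. The restriction map $H\to O(V)$ is locally constant. It is
also proper, since $O(V^\perp)$ is compact. So its image is discrete.
\end{proof}

\subsection{Linear twisted products}
Suppose that $\Gamma$ preserves a timelike affine subspace $U$. Then
$\M^n=U\times U^\perp$, and $\Gamma$ acts diagonally, by linear isometries on the
euclidean space $U^\perp$. For a $\Gamma$-domain $\Omega_U$ of $U$, the quotient
$\Gamma\bs(\Omega_U\times U^\perp)$ is a linear twisted product over
$\Gamma\bs\Omega_U$.

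\begin{lem}\label{twist}
A subset $\Omega_U\subset U$ is a $\Gamma$-domain of $U$ if and only if
$\Omega_U\times U^\perp$ is a $\Gamma$-domain of $\M^n$. If the latter is maximal,
so is the former.
\end{lem}

\begin{proof}
Freeness and properness clearly pass in both directions. An invariant complete
Cauchy hypersurface of the product is transverse to $U$, and its intersection with
$U$ is one for $\Omega_U$. Conversely, if $\Sigma$ is one for $\Omega_U$, then
$\Sigma\times U^\perp$ is one for the product. Indeed, a causal curve projects to a
causal curve of $U$, and it has an endpoint whenever its projection does. The last
assertion follows from the first.
\end{proof}

\section{Spacelike hypersurfaces and the chord inequality}

\begin{prop}[\cite{Me}, {\cite[\S8]{Ba}}]\label{dev}
Every Cauchy-complete flat spacetime is the quotient of a $\Gamma$-domain by
$\Gamma$, for some $\Gamma\subset\Isom(\M^n)$. Whenever $\Omega$ is a
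$\Gamma$-domain, $\Gamma$ is discrete and torsion-free, and every complete Cauchy
hypersurface $S$ of $\Omega$ is, in orthonormal coordinates, the graph of a function
$f:\R^{n-1}\to\R$ with $|\nabla f|<1$. In particular $S$ meets every timelike line.
\end{prop}

\begin{proof}
Let $D:\widetilde M\to\M^n$ be the developing map of a Cauchy-complete flat
spacetime. A complete Cauchy hypersurface lifts to a connected complete Cauchy
hypersurface $\widetilde S$ of $\widetilde M$. The composition of
$D|_{\widetilde S}$ with the vertical projection onto $\R^{n-1}$ is a local
diffeomorphism which does not decrease lengths. By completeness it is a covering,
hence a diffeomorphism. So $D$ embeds $\widetilde S$ as a graph of the stated kind.

If $D(p)=D(q)$, the vertical geodesics through $p$ and $q$ therefore meet
$\widetilde S$ at the same point. They coincide, and $D$ is injective on a geodesic,
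so $p=q$. Thus $D$ identifies $\widetilde M$ with a $\Gamma$-domain, where $\Gamma$
is the holonomy group.

A group acting properly discontinuously on an open set is discrete. An element of
finite order fixes a timelike line pointwise, by averaging. It then fixes a point of
$S$, so it is trivial.
\end{proof}

\begin{prop}\label{chord}
Let $S$ be an invariant complete Cauchy hypersurface of a $\Gamma$-domain $\Omega$,
and let $d_S$ be its intrinsic distance.
\begin{enumerate}
\item[(i)] For $p,q\in S$ and $\gamma\in\Gamma$,
\begin{equation}\label{e:chord}
|\gamma p-q|^2\geq d_S(\gamma p,q)^2. \tag{$*$}
\end{equation}
In particular $|\gamma p-q|^2\geq0$. For $\gamma\neq1$ the numbers
$|\gamma p-p|^2$ are positive, and they tend to $+\infty$ as $\gamma$ leaves the
finite subsets of $\Gamma$.
\item[(ii)] In any null coordinates, $x(S)=x(\Omega)$ and $y(S)=y(\Omega)$.
\end{enumerate}
\end{prop}

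\begin{proof}
(i) Join two points of the graph $S$ by the path lying above a segment of
$\R^{n-1}$, of length $\rho$. Let $\dot f$ be the derivative of $f$ along this
segment. By concavity, the length of the path is
\[
\int_0^\rho\sqrt{1-\dot f^2}\ \leq\ \sqrt{\rho^2-\Bigl(\int_0^\rho\dot f\Bigr)^2},
\]
and the right-hand side is the Minkowski length of the chord. This proves
\eqref{e:chord}. The rest holds because $\Gamma$ acts freely and properly on $S$,
whose closed balls are compact.

(ii) The lightlike line with direction $\partial_x$ through a point of $\Omega$
meets $S$, and $y$ is constant on it. The case of $x$ is symmetric.
\end{proof}

From now on we fix a group $\Gamma$, a $\Gamma$-domain $\Omega_0$ and an invariant
complete Cauchy hypersurface $S$ of $\Omega_0$. We \emph{pass to finite index} when
we replace $\Gamma$ by a subgroup of finite index. The next two sections prove the
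following statement.

\begin{prop}\label{goal}
After passing to finite index, there are an invariant timelike affine subspace $U$
and a maximal $\Gamma$-domain $\Omega=\Omega_U\times U^\perp$ containing $\Omega_0$,
such that $\Gamma\bs\Omega_U$ is a model.
\end{prop}

\section{The nonloxodromic case}\label{s:nonlox}

Here $\Gamma$ has no loxodromic element, so $L(\Gamma)$ is elementary. After passing
to finite index, it fixes a timelike vector or a lightlike direction.

\subsection{The elliptic case}
We state the next lemma for a normal subgroup, since it will be used again in
\S\ref{s:generic}.

\begin{lem}\label{ell}
Let $K$ be a normal subgroup of $\Gamma$ such that $L(K)$ fixes a timelike vector
$e$. After passing to finite index, and intersecting $K$ with the new group, there
are a $\Gamma$-invariant affine subspace $U$ with direction $\Fix L(K)$ and a
spacelike linear subspace $E$ fixed pointwise by $L(\Gamma)$, such that $K$ acts on
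$U$ as a lattice of translations of $E$.
\end{lem}

\begin{proof}
The group $K$ preserves a euclidean metric on $\M^n$. By Bieberbach's theorem it
preserves an affine subspace $A$, with direction $E$, on which a subgroup $K_0$ of
finite index acts as a lattice $\Lambda\subset E$.

The group $K_0$ acts by the same translations on $A+\R e$, which meets $S$. By
\eqref{e:chord}, the form $|w|^2$ is nonnegative on $\Lambda$, hence on $E$, and it
tends to infinity on $\Lambda$. If it vanished on a line of $E$, this line would lie
in its kernel, and the form would be bounded on the infinitely many points of
$\Lambda$ within some fixed distance of the line. So $E$ is spacelike.

Choose $d\ge1$ such that $k^d\in K_0$ for all $k\in K$. The drifts satisfy
\[
\Lambda\subset\tau(K)\subset\tfrac1d\Lambda,\qquad
\tau(\gamma k\gamma^{-1})=L(\gamma)\tau(k).
\]
So $L(\Gamma)$ preserves the euclidean space $E$ and a spanning subset of a lattice
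in it. It therefore acts on $E$ through a finite group. Pass to the kernel of this
action. Now $K$ acts as a lattice of translations of $E$ on $A$, and also on
$U=A+\Fix L(K)$.

Finally, $L(k)w-w$ is orthogonal to $E$ for every $k\in K$ and every vector $w$.
Hence $U=\{p: kp-p\in E\text{ for all }k\in K\}$, and this set is
$\Gamma$-invariant.
\end{proof}

If $L(\Gamma)$ fixes a timelike vector, apply the lemma with $K=\Gamma$. The action
on $U$ is faithful, since $U$ meets $S$, and $\Gamma\bs U$ is a translation
spacetime. By Lemma~\ref{twist}, $\M^n=U\times U^\perp$ is a $\Gamma$-domain, and it
is obviously maximal. This proves Proposition~\ref{goal} in the elliptic case.

\subsection{The parabolic case}
Now $L(\Gamma)$ fixes the direction of $\partial_x$ and fixes no timelike vector.
The latter means that $L(\Gamma)$ is unbounded, so it remains true when we pass to
finite index. In \eqref{e:par} we have $\kappa=1$, and the $\sigma_\gamma$ are
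euclidean isometries. A subgroup which fixes a slope fixes two independent lightlike
vectors, hence a timelike vector.

\begin{lem}\label{bzero}
The group $\Gamma$ preserves the function $y$.
\end{lem}

\begin{proof}
Suppose that $b\ne0$ for some element $\gamma_0$, and take $p\in S$. The vectors
$e_i=\gamma_0^{i+1}p-\gamma_0^ip=L(\gamma_0)^ie_0$ have the same norm and satisfy
$dy(e_i)=b$. Their slopes are $\zeta_i=\sigma_{\gamma_0}^i(\zeta_0)$, and
$|e_i-e_j|^2=b^2|\zeta_i-\zeta_j|^2$. By \eqref{e:chord},
\[
0\leq|\gamma_0^kp-p|^2=|e_0+\dots+e_{k-1}|^2
=k^2|e_0|^2-b^2\sum_{0\le i<j<k}|\zeta_i-\zeta_j|^2 .
\]
If $\sigma_{\gamma_0}$ had no fixed point, we would have
$|\zeta_i-\zeta_j|\geq\epsilon|i-j|$ for some $\epsilon>0$, and the sum would grow
like $k^4$. So $L(\gamma_0)$ fixes a timelike vector, and $\gamma_0$ has a drift
$\tau$, with $dy(\tau)=b$.

For any $\gamma\in\Gamma$, divide the inequality
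$|\gamma\gamma_0^kp-\gamma_0^{-k}p|^2\geq0$ by $k^2$ and let $k\to\infty$. We get
$|L(\gamma)\tau+\tau|^2\geq0$, that is, $|L(\gamma)\tau-\tau|^2\leq4|\tau|^2$. So the
slope of $\tau$ has a bounded orbit under $\Gamma$, and the circumcenter of this
orbit is a fixed slope. Then $L(\Gamma)$ fixes a timelike vector, a contradiction.
\end{proof}

\subsubsection*{Reduction to a unipotent group}
We may assume that the open interval $I=y(\Omega_0)=y(S)$ contains $0$. For
$s\in I$, the group $\Gamma$ acts isometrically on the euclidean space
$\{y=s\}/\R\partial_x$. This action is faithful and discrete, by \eqref{e:chord}
applied at a point of $S\cap\{y=s\}$. Apply Bieberbach's theorem for two values of
$s$. After passing to finite index, $\Gamma$ acts by translations on an affine
subspace of each of the two spaces. Let $U$ be the affine span of the preimages of
these two subspaces in $\M^n$.

The subspace $U$ is invariant. It is timelike, since it is tangent to $\partial_x$
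and $y$ is not constant on it. The direction of $(U\cap\{y=0\})/\R\partial_x$ is the
sum of the directions of the two subspaces, so $L(\Gamma)$ is trivial on it. Hence,
in null coordinates on $U$ with the same function $y$, each $\gamma\in\Gamma$ acts
on $U$ as a map $h_{a,c}$.

Orbits in $U^\perp$ are bounded. For $p\in S\cap\{y=0\}$ we thus have
$|\gamma p-p|^2=|a(0)|^2+O(1)$. By \eqref{e:chord}, the homomorphism
$\gamma\mapsto a(0)$ has discrete image and finite, hence trivial, kernel. So
$\Gamma$ is free abelian, with a basis $(h_{a_i,c_i})$ in which the $a_i$ are
linearly independent. By \eqref{e:heis}, their span $W$ is isotropic. Conjugation by
$h_{a,0}$ adds $\omega(a,a_i)$ to $c_i$. As $\omega$ is nondegenerate, such a change
of coordinates makes all the $c_i$ vanish. Then $\Gamma$ acts on $U$ as the group of
the $h_{a,0}$ with $a$ in a lattice of $W$. Since $L(\Gamma)$ fixes no timelike
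vector, $W$ contains a nonconstant map.

\subsubsection*{The maximal domain}
Let $\Omega_1$ be \emph{any} $\Gamma$-domain, and let $y,y'\in y(\Omega_1)$. By
Proposition~\ref{chord}(ii), these values are taken at points $p,q$ of its invariant
complete Cauchy hypersurface. If $\gamma$ acts on $U$ as $h_{a,0}$, then $\gamma^k$
acts as $h_{ka,0}$, and
\begin{equation}\label{e:unip}
\begin{split}
0\leq|\gamma^kp-q|^2&=k^2|a(y)|^2-k^2(y-y')\la\dot a,a(y)\ra+O(k)\\
&=k^2\la a(y),a(y')\ra+O(k).
\end{split}
\end{equation}
So $\la a(y),a(y')\ra\geq0$ on a lattice of $W$, hence on $W$ by homogeneity and
density. In other words, \emph{the interval $y(\Omega_1)$ is positive for $W$}.

In particular $I$ is positive. Positivity passes to increasing unions, so $I$ lies
in a maximal positive interval $J$. Put $\Omega=\{y\in J\}$ and
$\Omega_U=\Omega\cap U$. By Lemma~\ref{ext}, $\Gamma\bs\Omega_U$ is a unipotent
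spacetime. By Lemmas~\ref{slab} and~\ref{twist}, $\Omega=\Omega_U\times U^\perp$ is
a $\Gamma$-domain, and it contains $\Omega_0$. If a $\Gamma$-domain $\Omega_1$
contains $\Omega$, then $y(\Omega_1)$ is a positive interval containing $J$, so
$\Omega_1=\Omega$. This proves Proposition~\ref{goal} in the parabolic case.

\section{The loxodromic case}\label{s:lox}

Here $\Gamma$ contains a loxodromic element. So do its subgroups of finite index,
and the next lemma applies to each of them.

\begin{lem}\label{quad}
The domain $\Omega_0$ lies in $\Omega^+(\Gamma)$ or in $\Omega^-(\Gamma)$, and the
one which contains it is a maximal $\Gamma$-domain.
\end{lem}

\begin{proof}
Write a loxodromic $\gamma\in\Gamma$ as in \eqref{e:lox}. For $p,q\in S$ and
$k\to+\infty$,
\[
0\leq|\gamma^kp-q|^2=-2\lambda^kx(p)y(q)+O(k^2).
\]
So $x(p)y(q)\leq0$. The open intervals $x(S)=x(\Omega_0)$ and $y(S)=y(\Omega_0)$
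therefore lie on opposite sides of $0$. Thus $\Omega_0$ lies in a quadrant of
$\gamma$.

These quadrants are all future or all past. Otherwise the graph $S$ would lie above
two nonparallel hyperplanes and below a third one. This is impossible, since two
affine functions on $\R^{n-1}$ whose difference never vanishes have parallel graphs.
So $\Omega_0$ lies in $\Omega=\Omega^\pm(\Gamma)$, which is a $\Gamma$-domain by
Proposition~\ref{cosmo}.

By the first paragraph, any $\Gamma$-domain $\Omega_1\supset\Omega$ also lies in a
quadrant of each loxodromic element. This must be the quadrant containing $\Omega$,
so $\Omega_1=\Omega$.
\end{proof}

It remains to identify the quotient of this domain.

\subsection{The elementary case}
Suppose that $L(\Gamma)$ is elementary. After passing to finite index, it fixes a
lightlike direction. Choose a loxodromic $\gamma_0\in\Gamma$ and coordinates as in
\eqref{e:lox}. Inverting $\gamma_0$ if necessary, we may assume that the fixed
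direction is that of $\partial_x$. The interval $y(\Omega_0)$ misses $0$ and is
invariant under multiplication by $\lambda^{\pm1}$, so it is a half-line ending at
$0$. It is $\Gamma$-invariant, so $b=0$ in \eqref{e:par} for every element of
$\Gamma$.

\begin{lem}\label{focal}
The group $L(\Gamma)$ also fixes the direction of $\partial_y$.
\end{lem}

\begin{proof}
Otherwise $\gamma_0$ has a conjugate $\gamma_1$ in $\Gamma$ such that the
contractions $\sigma_{\gamma_0}^{-1}$ and $\sigma_{\gamma_1}^{-1}$ have different
fixed points. Replace $\gamma_0$ and $\gamma_1$ by the same large power. The two
contractions then send some ball to two disjoint balls inside it. So the $2^k$
positive words $w$ of length $k$ in $\gamma_0,\gamma_1$ are distinct elements of
$\Gamma$.

Fix $p\in S$. Both letters multiply $y$ by the same factor $\kappa<1$. By
\eqref{e:par}, the points $wp$ all lie in the hyperplane $\{y=\kappa^ky(p)\}$, and
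each letter increases $|z|$ by a bounded amount. Hence $|z(wp)|=O(k)$. On the other
hand, \eqref{e:chord} gives an $\epsilon>0$, independent of $k$, such that
\[
|z(wp)-z(w'p)|^2=|wp-w'p|^2=|w'^{-1}wp-p|^2\geq\epsilon\qquad(w\neq w').
\]
Comparing volumes in $\R^{n-2}$, we get $2^k=O(k^{n-2})$, which is absurd.
\end{proof}

The argument used for $y$ now applies to $x$. So every $\gamma\in\Gamma$ has the
form $(x,y,z)\mapsto(e^sx,e^{-s}y,gz)$, with $g$ a euclidean isometry. Through
$(s,g)$, the group $\Gamma$ is a discrete group of isometries of the euclidean space
$\R\times\R^{n-2}$. By Bieberbach's theorem, after passing to finite index, it acts
by translations on an affine subspace, hence on the projection $A\subset\R^{n-2}$ of
this subspace. Put $U=\R^2\times A$. All loxodromic elements have the same
quadrants, so the domain of Lemma~\ref{quad} is one of them. It has the form
$\Omega_U\times U^\perp$, and $\Gamma\bs\Omega_U$ is a Misner spacetime.

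\subsection{The nonelementary case}\label{s:generic}
Suppose that $L(\Gamma)$ is nonelementary. Take $V$ as in Lemma~\ref{ausl}, and let
$K$ be the kernel of $\Gamma\to O(V)$. Pass to finite index as in Lemma~\ref{ell},
and let $U$ and $E$ be the subspaces it provides. The direction of $U$ contains $V$.

Split $U=U_0\times E$ orthogonally. Since $L(\Gamma)$ is trivial on $E$, the group
$\Gamma$ acts diagonally, by translations on $E$. The subgroup $K$ acts trivially on
the Minkowski space $U_0$, and as a lattice on $E$. So $\Delta=\Gamma/K$ acts on
$U_0$ and on the flat torus $E/K$. Passing to index two if necessary, we assume that
it preserves the orientation of $U_0$.

The linear action of $\Delta$ on $U_0$, extended by the identity of $E$, restricts on
$V$ to a faithful action with discrete image. It is therefore itself faithful with
discrete image. It is nonelementary, because $L(\Gamma)$ is. Thus $\Delta$, acting on
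$U_0$, is as in Definition~\ref{CH}.

The factor $E\times U^\perp$ of $\M^n$ is euclidean. So an element of $\Gamma$ is
loxodromic if and only if it is loxodromic on $U_0$, and its quadrants are then the
products of its quadrants in $U_0$ by $E\times U^\perp$. The domain of
Lemma~\ref{quad} is therefore $\Omega_U\times U^\perp$, with
$\Omega_U=\Omega^\pm(\Delta)\times E$. Finally,
\[
\Gamma\bs\Omega_U=\Delta\bs\bigl(\Omega^\pm(\Delta)\times E/K\bigr)
\]
is a twisted product of a Cauchy-hyperbolic spacetime by a flat torus. This
completes the proof of Proposition~\ref{goal}.

\section{End of the proof}

\subsection{Absolute maximality}
\begin{lem}\label{absmax}
If $\Omega$ is a maximal $\Gamma$-domain, then $\Gamma\bs\Omega$ is absolutely
maximal.
\end{lem}

\begin{proof}
Consider an isometric embedding of $\Gamma\bs\Omega$ in a Cauchy-complete flat
spacetime of the same dimension. Write the latter as $\Gamma_1\bs\Omega_1$, using
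Proposition~\ref{dev}. The embedding lifts to a local isometry
$\Omega\to\Omega_1$, which is the restriction of an affine isometry of $\M^n$. After
moving $\Omega_1$ and $\Gamma_1$, we may assume that this lift is the inclusion.
Each $\gamma\in\Gamma$ agrees on $\Omega$ with an element of $\Gamma_1$, so
$\Gamma\subset\Gamma_1$. Thus $\Omega_1$ is a $\Gamma$-domain containing $\Omega$.
It equals $\Omega$, and the embedding is onto.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Write $M=\Gamma\bs\Omega_0$ by Proposition~\ref{dev}. Passing to finite index
replaces $M$ by a finite covering. Proposition~\ref{goal} gives a tame embedding of
such a covering in $B=\Gamma\bs(\Omega_U\times U^\perp)$, which is a linear twisted
product over the model $N=\Gamma\bs\Omega_U$. By Lemmas~\ref{twist}
and~\ref{absmax}, both $B$ and $N$ are Cauchy-complete and absolutely maximal. \qed

\subsection{Torsion in the base}
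If $\pi_1(M)$ is finitely generated, so is the linear group $\Delta$ of
\S\ref{s:generic}. By Selberg's lemma it becomes torsion-free after passing to
finite index, and the Cauchy-hyperbolic base is then a manifold. This cannot be
achieved in general.

\begin{exa}\label{torsion}
Poincar\'e's polygon theorem provides a fuchsian group $G\subset SO_0(1,2)$ which is
the free product of cyclic groups $\la g_k\ra$ of order $k$, for $k\geq2$. Define
$\chi:G\to\R/\Z$ by $\chi(g_k)=1/k$, and let
\[
\Gamma=\{(g,s)\in G\times\R:\ s\equiv\chi(g)\bmod 1\}
\]
act on $\M^4=\M^3\times\R$, linearly on $\M^3$ and by translations on $\R$. This
group is discrete. It is torsion-free, since $\chi$ is injective on finite subgroups.
The product of the open future cone by $\R$ is a $\Gamma$-domain, with Cauchy
hypersurface $\HH^2\times\R$. Let $M$ be its quotient.

Suppose that a covering of $M$ of degree $d$, with group $\Gamma'$, satisfies the
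conclusion of Theorem~\ref{main}. Then $\Gamma'$ is the holonomy group of $B$. It is
not abelian, so the model has a Cauchy-hyperbolic base. If the group of this base
were torsion-free, $L(\Gamma')$ would act through a torsion-free group on some
invariant timelike subspace. Such a subspace contains the lightlike eigenvectors of
all loxodromic elements, hence the direction of $\M^3$. But for $k>d$ the group
$\Gamma'$ contains a power $(g_k,1/k)^j$ with $1\leq j\leq d$. Its linear part has
finite order and is nontrivial on $\M^3$, a contradiction.
\end{exa}

\begin{thebibliography}{99}

\bibitem{An} L. Andersson, \emph{Constant mean curvature foliations of flat
space-times}, Comm. Anal. Geom. \textbf{10} (2002), 1125--1150.

\bibitem{Ba} T. Barbot, \emph{Globally hyperbolic flat space-times}, J. Geom. Phys.
\textbf{53} (2005), 123--165. Numbering refers to arXiv:math/0402257.

\bibitem{Ba2} T. Barbot, \emph{Lorentzian Kleinian groups}, arXiv:1609.03863.

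\bibitem{BB} R. Benedetti, F. Bonsante, \emph{Canonical Wick rotations in
3-dimensional gravity}, Mem. Amer. Math. Soc. \textbf{198} (2009), no.~926.

\bibitem{Bo} F. Bonsante, \emph{Flat spacetimes with compact hyperbolic Cauchy
surfaces}, J. Differential Geom. \textbf{69} (2005), 441--521.

\bibitem{BSS} F. Bonsante, A. Seppi, P. Smillie, \emph{Completeness of convex entire
surfaces in Minkowski 3-space}, arXiv:2207.10019.

\bibitem{CCMT} P.-E. Caprace, Y. de Cornulier, N. Monod, R. Tessera, \emph{Amenable
hyperbolic groups}, J. Eur. Math. Soc. \textbf{17} (2015), 2903--2947.

\bibitem{CD} Y. Carri\`ere, F. Dal'bo, \emph{G\'en\'eralisations du premier
th\'eor\`eme de Bieberbach sur les groupes cristallographiques}, Enseign. Math.
\textbf{35} (1989), 245--262.

\bibitem{CS} E. A. Coddington, H. S. V. de Snoo, \emph{Positive selfadjoint
extensions of positive symmetric subspaces}, Math. Z. \textbf{159} (1978), 203--214.

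\bibitem{GM} V. M. Gichev, O. S. Morozov, \emph{On flat complete causal Lorentzian
manifolds}, arXiv:math/0508633.

\bibitem{Gr} M. Gromov, \emph{Hyperbolic groups}, in Essays in group theory, MSRI
Publ. \textbf{8}, Springer, 1987, 75--263.

\bibitem{Kr} M. G. Krein, \emph{The theory of self-adjoint extensions of
semi-bounded Hermitian transformations and its applications, I}, Mat. Sbornik
\textbf{20} (1947), 431--495.

\bibitem{Me} G. Mess, \emph{Lorentz spacetimes of constant curvature}, Geom.
Dedicata \textbf{126} (2007), 3--45.

\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer,
1972.

\bibitem{Rat} J. G. Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed.,
Grad. Texts in Math. \textbf{149}, Springer, 2006.

\end{thebibliography}

\end{document}
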